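\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\title{Least dilatation pseudo-Anosovs on punctured surfaces have bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Farb, Leininger and Margalit proved that the pseudo-Anosov maps of least entropy on closed surfaces have mapping tori of bounded volume. On punctured surfaces, Li showed that entropy of the least possible order does not bound the volume, and asked what happens for the minimizers themselves. We prove that the minimizers on the surface of genus $g$ with $n$ punctures have volume bounded by a constant independent of both $g$ and $n$. The one exception is the case $g\equiv1$, $n\equiv2\pmod4$, where our bound depends on the power of $2$ dividing $g-1$ and on nothing else.
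\end{abstract}

\section{Introduction}

Let $l_{g,n}$ be the least entropy $\log\lambda(f)$ of a pseudo-Anosov map $f$ of the orientable surface $S_{g,n}$ of genus $g$ with $n$ punctures. We call $f$ a \emph{minimizer} if it attains this value. Penner \cite{penner} showed that $l_{g,0}$ has order $1/g$. Farb, Leininger and Margalit \cite{flm} proved that a bound on $|\chi(S)|\log\lambda(f)$ forces the mapping torus $M_f$ to be a Dehn filling of one of finitely many manifolds; see also \cite{agol2,km,bb}. So the minimizers on closed surfaces have mapping tori of bounded volume.

That argument is not available when there are many punctures, because $|\chi|\,l_{g,n}$ is unbounded.

\begin{thm}[Tsai \cite{tsai}]
For fixed $g\ge2$, the order of $l_{g,n}$ as $n\to\infty$ is $(\log n)/n$.
\end{thm}

Further estimates are in \cite{kt,valdivia,yazdi,yazdi2}. Li \cite{li} constructed, in each genus $g\geq2$, maps of entropy at most $162g(\log n)/n$ whose mapping tori have unbounded volume, and asked whether minimizers can do the same. We show that they cannot. The bound is moreover uniform in the genus, apart from one congruence class.

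If $g\ge2$, $g\equiv1$ and $n\equiv2\pmod 4$, let $a(g,n)$ be the exponent of $2$ in $g-1$. For all other pairs put $a(g,n)=0$.

\begin{mthm}
For every $a\ge0$ there is a constant $V_a$ such that $\vol(M_f)\le V_a$ for every minimizer $f$ on every surface $S_{g,n}$ with $a(g,n)\le a$.
\end{mthm}

\begin{cor}\label{cor}
There is a finite set of hyperbolic $3$-manifolds whose Dehn fillings include the mapping tori of all minimizers on all $S_{g,n}$ with $(g,n)\not\equiv(1,2)\pmod4$. For each fixed $g$, there is such a finite set for all $n$.
\end{cor}

The proof accounts for the punctures. Let $h=\log\lambda(f)$ and $L=\log(1/gh)$. Examples show that a minimizer has at most $(2L+O(1))/h$ punctures. As in Tsai's work, a small power of $f$ has a fixed point of negative index. We show that it forces long rows of punctures, which this power shifts by one step. Isolated rows contribute no volume, and they use up all but $O(1/h)$ of the punctures, unless $f$ has a very special form once the punctures are filled. In that case we identify the map, compute its entropy exactly, and optimize. An exact formula is needed because the normalized entropies of the last competitors differ by $o(1)$.

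Section 2 collects background. Section 3 reduces the Main Theorem to three statements, which are proved in Sections 4, 5 and 6.

We do not know whether $V_a$ can be chosen independent of $a$. The dependence enters only in the proof of Lemma \ref{once}, when the punctures cross a certain torus twice.

\section{Background}

\subsection{Fibered 3-manifolds}

Write $S_{g,n}=\Sigma\setminus P$ with $\Sigma$ closed and $g\ge2$. Let $f$ be a pseudo-Anosov homeomorphism, and put $h=\log\lambda(f)$. Let $\bar f$ be its mapping class on $\Sigma$, let $\bar M$ be the mapping torus of $\bar f$, and let $K\subset\bar M$ be the link swept out by $P$. Thus $M_f=\bar M\setminus K$.

\begin{thm}[Kojima--McShane \cite{km}]\label{km}
Every pseudo-Anosov map $f$ of a surface $S$ satisfies $\vol(M_f)\le3\pi|\chi(S)|\log\lambda(f)$.
\end{thm}

We use the following standard facts.
\begin{itemize}
\item A pseudo-Anosov map minimizes entropy in its class, and a pseudo-Anosov map of $S$ has entropy at least $(\log 2)/(6|\chi(S)|)$ \cite{penner}.
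\item The Teichm\"uller polynomial of a fibered face determines the cone over the face and the entropies of its classes \cite{mcmullen}.
\item Suppose that a mapping class is periodic on every piece of its canonical decomposition. The pieces on which it is the identity form distinct fixed point classes, and the index of each is its Euler characteristic \cite{jg}. Fixed point classes of nonzero index persist under isotopy, with the same index.
\end{itemize}

\subsection{Hyperbolic geometry}

Let $X$ be the Riemann surface structure on $\Sigma$ for which $f$ is a Teichm\"uller map, and let $Y=X\setminus P$. Let $\D$ and $\HH$ be the universal covers of $X$ and $Y$, with their hyperbolic metrics. The lifts of all powers of $f$ form groups $G=\pi_1\bar M$ and $\Gamma=\pi_1M_f$, acting on $\D$ and $\HH$. Put $\Pi=\pi_1Y<\Gamma$, and write $\bar\eta\in G$ for the image of $\eta\in\Gamma$.

If $\eta$ covers $f^k$, put $\tau(\eta)=kh$. Then $\eta$ is $e^{2|\tau(\eta)|}$-quasiconformal. By compactness of normalized quasiconformal maps, an element with $|\tau|$ small is close to an isometry on every ball of a given radius. All elements preserve the area of the invariant flat structure.

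Call $\eta$ \emph{$\epsilon$-thin at $y$} if $|\tau(\eta)|\le\epsilon$ and $\eta$ moves every point of the unit ball about $y$ by at most $\epsilon$.

\begin{lem}\label{marg}
There is an absolute $\epsilon_0>0$ with the following property. Elements of $G$, or of $\Gamma$, that are $\epsilon_0$-thin at a common point either commute or all normalize one infinite cyclic group of deck transformations. In $\Gamma$ they commute.
\end{lem}

\begin{proof}
The elements are close to the identity on a large ball. A nontrivial commutator is therefore a deck transformation that barely moves the center, and so are its conjugates by the given elements. By the Margulis lemma these all lie in one maximal cyclic group, which is then normalized. Finally, $\Gamma$ is a torsion-free Kleinian group, so its maximal abelian subgroups are malnormal.
\end{proof}

\subsection{Dehn surgery}

Dehn filling does not increase hyperbolic volume, and the hyperbolic manifolds of volume at most $V$ are Dehn fillings of finitely many manifolds \cite{thurston}. Let $T$ be the once-punctured torus, and let $V_8$ be the volume of a regular ideal octahedron.

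\begin{prop}[Agol \cite{agol}]\label{agol}
Remove from $T\times[0,1]$ a curve in the bottom and a curve in the top whose projections meet once. The result is hyperbolic of volume $V_8$, with boundary two totally geodesic thrice-punctured spheres.
\end{prop}

\section{Reduction}

\begin{thm}\label{upper}
There is a constant $C$ such that $g\,l_{g,n}\,e^{n\,l_{g,n}/2}\le C$ for all $g\ge2$ and $n\ge0$.
\end{thm}

Say that $f$ has \emph{cable type} if the following hold.
\begin{enumerate}
\item[(i)] The canonical reducing curves of $\bar f$ form one orbit, and sweep out a torus in $\bar M$ whose algebraic intersection number with $K$ is nonzero.
\item[(ii)] On their complement $\bar f$ is periodic, and the quotient orbifold is an annulus with one cone point.
\end{enumerate}

The next two theorems concern sequences $f=f_i$, in which $g\ge2$ and $n$ vary. We omit the index and pass to subsequences freely. The symbols $O$ and $o$ and the word ``bounded'' refer to the sequence. We put $L=\log(1/gh)$ and assume
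\begin{equation}\label{budget}
gh\to0,\qquad nh\le2L+O(1).
\end{equation}

\begin{thm}\label{dich}
If \eqref{budget} holds and $\vol(M_f)\to\infty$, then a subsequence has cable type.
\end{thm}

\begin{thm}\label{cable}
A sequence of minimizers of cable type that satisfies \eqref{budget} and has $a(g,n)$ bounded has $\vol(M_f)$ bounded.
\end{thm}

\begin{proof}[Proof of the Main Theorem and Corollary \ref{cor}]
For $g\le1$ we have $l_{g,n}=O(1/n)$ by \cite{hk,tsai,kkt}, and Theorem \ref{km} applies. Take a sequence of minimizers with $g\ge2$, with $a(g,n)$ bounded, and with $\vol(M_f)\to\infty$. Theorem \ref{upper} gives $gh=O(1)$ and $nh\le2L+O(1)$. If $gh$ did not tend to $0$, Theorem \ref{km} would bound the volume along a subsequence. So \eqref{budget} holds, and Theorems \ref{dich} and \ref{cable} contradict each other. The corollary follows from Section 2.3.
\end{proof}

\section{Proof of Theorem \ref{upper}}

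Like Kin and Takasawa \cite{kt}, we approach the boundary of a fibered face. A fourth cusp gives us room to remove their coprimality conditions by a sieve; compare \cite{yazdi2}.

Take the mapping torus of the pure braid $\sigma_1^2\sigma_2^{-2}$. Its fiber is a four-punctured sphere with one prong at each puncture. As in \cite[\S11]{mcmullen}, its Teichm\"uller polynomial is $\det(I-uQ)$, where
\[
Q=\begin{pmatrix}t_1t_2&t_2+t_1t_2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\t_2^{-1}+(t_2t_3)^{-1}&(t_2t_3)^{-1}\end{pmatrix}.
\]
Let $a,b,c,e$ be the values of a cohomology class on the basis $ut_1t_2$, $u$, $ut_1$, $u^2t_1t_3^{-1}$ of first homology. The fibered cone is $0<a,b,c<e$, and the entropy satisfies
\begin{equation}\label{chain}
\cosh\tfrac{eh}2=\cosh\big((a-\tfrac e2)h\big)+\cosh\big((b-\tfrac e2)h\big)+\cosh\big((c-\tfrac e2)h\big).
\end{equation}
The linking numbers show that the class takes the following values on bases of the four cusps:
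\[
(a,\ c-b),\qquad(e-b,\ a-c),\qquad(e-a,\ b+c-e),\qquad(b,\ a+c-e).
\]
In each pair the first entry is the value on the orbit of the prong. Indeed, that is the only class of the cusp that has degree one in $u$ and is nonnegative on the cone. So the first entry is the total number of prongs at the cusp, and the greatest common divisor of the pair is the number of punctures. The prong numbers add up to $2e$, so the fiber has Euler characteristic $-e$.

The cases $n\le2$ follow from \cite{penner,yazdi2}, and finitely many pairs $(g,n)$ may be ignored. Put $n'=3\lfloor n/3\rfloor$ and $e=2g+1+n'$. If $n'\ge g$, let $a=n'$ and $\epsilon=0$. Otherwise let $a$ be a multiple of $n'$ in $[g/2,g]$, and let $\epsilon=1$. Put $c=b+\epsilon n'$ and $N=e-a$. The first cusp then has $n'$ punctures, and each of the others has one puncture provided that
\[
\gcd(e-b,\,N+\epsilon n')=\gcd(2b+\epsilon n'-e,\,N)=\gcd(b,\,N-\epsilon n')=1.
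\]

These conditions exclude at most three residues of $b$ modulo each prime dividing one of the three moduli. They exclude at most one residue modulo $3$, because $3\mid n'$. They exclude at most one modulo $2$, because the middle condition is automatic at $2$, and $e$ is even whenever $N\pm\epsilon n'$ is. The moduli are $O(g)$, so if $w$ primes are involved then $12^w=g^{o(1)}$. By inclusion--exclusion, an interval of length $g/5$ contains at least $3^{-w}g/5-4^w$ admissible values. For large $g$ we can therefore take $|b+\epsilon n'/2-e/2|\le g/10$. For bounded $g$ we have $\epsilon=0$, and we take $|b-e/2|\le N$.

The fiber is connected of genus $g$. Its last three punctures have at least two prongs each, so we may fill all but $n-n'$ of them without changing the entropy. Since $a,b,c\in[g/2,e-g/2]$, equation \eqref{chain} gives $gh=O(1)$, which suffices if $n'<g$. If $n'\ge g$, then \eqref{chain} reads
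\[
\sinh\tfrac{n'h}2\,\sinh\tfrac{(2g+1)h}2=\cosh\big((b-\tfrac e2)h\big)=O(1).
\]
Hence $ghe^{nh/2}=O(1)$, and $l_{g,n}\le h$. \qed

\section{Proof of Theorem \ref{dich}}

\subsection{Isolated rows carry no volume}

Call a puncture $z$ \emph{$R$-plain} if there are an embedded conformal disk $\{|u|<R\}$ in $X$, centered at $z$, and an integer $m\ge1$ with $mh\le1/R$, such that on $\{|u|\le R/2\}$:
\begin{itemize}
\item $f^m$ differs from $u\mapsto u+1$ by at most $R^{-2}$;
\item the only punctures are points $f^{km}(z)$ with $|k|\le R/2+1$.
\end{itemize}
As $R\to\infty$, the hyperbolic surface $Y$ near $z$ converges to $\C\setminus\Z$. Let $n_R$ be the number of punctures that are not $R$-plain.

\begin{prop}\label{volume}
There are absolute constants $R$ and $C$ such that $\vol(M_f)\le Ch(g+n_R)$ whenever $h\le1/C$.
\end{prop}

\begin{proof}
We choose absolute constants in the order $\delta,\epsilon_1,D,R_0,\theta,R$, with $\delta,\epsilon_1,\theta$ small and $D,R_0,R$ large. Put $F=f^{\lfloor\theta/h\rfloor}$. It takes $R$-plain punctures to $R_0$-plain ones, and so does its inverse.

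\emph{Runs.} Join each $R_0$-plain puncture $z$ to $f^m(z)$ by the geodesic homotopic to the segment in its chart, and call this geodesic a \emph{link}. If the disks $\{|u|\le D\}$ of two such punctures meet, the smaller lies in the chart of the larger, so both punctures belong to one row. They have the same $m$, since no power of $f$ fixes an arc. In particular, links have disjoint interiors.

Each side of a lifted link has a \emph{side element}: the lift of $f^m$ that takes the link to the next one on that side. Consecutive links have the same side element. A \emph{run} is a maximal sequence of consecutive links starting at $R$-plain punctures. A run cannot close up, again because no arc is periodic. So the runs are disjoint arcs in $\Sigma$, each ends at a puncture that is not $R$-plain, and there are at most $n_R$ of them.

\emph{Colors.} Choose $\Gamma$-equivariantly a fixed point in $\partial\HH^3$ for each maximal abelian subgroup of $\Gamma$. Call it the color of the nontrivial elements of that subgroup. Color each point of $\HH$ by the first of the following rules that applies.
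\begin{enumerate}
\item In a cusp neighborhood of area $1$, use the color of the peripheral element.
\item In the disk $\{|u|\le D\}$ of an $R_0$-plain puncture, use the color of the side element for the side on which the point lies.
\item If a nontrivial element is $\epsilon_0$-thin at the point, use its color (Lemma \ref{marg}).
\item Use any $\Pi$-equivariant color.
\end{enumerate}
Transporting this coloring by a lift of $F$ gives a second coloring.

Call $y$ \emph{good} if it lies in a cusp neighborhood of area $1/2$, or lies in the disk $\{|u|\le D/2\}$ of an $R$-plain puncture, or if a nontrivial element $\eta$ is $\epsilon_1$-thin at $y$. We claim that the two colorings together use at most three colors on the $\delta$-ball about a good point. In the first case they use one. In the second they use at most one cusp color and the two side colors of one link. In the third they use at most one cusp color and the color of $\eta$. To see this, note that a point colored by rule 2 is within an absolute distance of a point where its side element is $\epsilon_0$-thin. As $\epsilon_1$ is small, that side element commutes with $\eta$.

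\emph{Most points are good.} Each side of a run of $k$ links spans an ideal polygon of area $\pi(k-1)$. These polygons have disjoint embedded interiors in $Y$, because the runs are disjoint arcs. Every point $y$ of such a polygon is good. If $y$ is near a link of the run, one of the first two cases applies. Otherwise every link of the run subtends a tiny angle at $y$, while together they subtend at least $\pi$. Then the side element barely moves three visually separated boundary points, so it is $\epsilon_1$-thin at $y$. By Gauss--Bonnet, the points that are not good have area at most $4\pi(g+n_R)$.

\emph{Straightening.} Pass to a finite characteristic cover of $Y$ whose injectivity radius is at least $1$ outside the lifts of very small cusp neighborhoods. Area and volume are multiplied by the same factor. Collapse these neighborhoods to vertices.

Take a triangulation $\mathcal T_0$ of bounded geometry and mesh less than $\delta/10$. Take a bounded subdivision $\mathcal T_1$ so fine that the identity has simplicial approximations $\mathcal T_1\to\mathcal T_0$ and $F\mathcal T_1\to\mathcal T_0$. Both carry the fundamental cycle to that of $\mathcal T_0$. Their two prism chains therefore form a fundamental cycle of the mapping torus, with six tetrahedra for each triangle of $\mathcal T_1$.

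Send the vertices of $\mathcal T_0$ and $\mathcal T_1$ to their colors in the first coloring, and those of $F\mathcal T_1$ to their colors in the second. Straighten the tetrahedra to ideal ones. Their signed volumes add up to the volume of the mapping torus \cite[Chapter 6]{thurston}. Tetrahedra near a good point are degenerate, and the number of the others is at most a constant times the area of the points that are not good. Hence $\lfloor\theta/h\rfloor\vol(M_f)=\vol(M_F)=O(g+n_R)$.
\end{proof}

Now take a sequence as in Theorem \ref{dich}, with no subsequence of cable type. By Proposition \ref{volume}, $B=hn_R\to\infty$. Fix $\epsilon\to0$ so slowly that $\epsilon^{-2}=o(B)$. The \emph{mass} of a finite set is $h$ times its cardinality. We will show that the punctures that are not $R$-plain have mass $o(B)$, which is a contradiction.

\subsection{Saddles}

Since $gh\to0$, Penner's bound shows that $\bar f$ is periodic on every piece. Let $\bar f^{m_0}$ be the first power that is the identity on a given piece, and let $\mathcal O$ be the quotient orbifold. Then $m_0|\chi(\mathcal O)|\le2g-2$, so $m_0\le84g$.

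The fixed point class of $f^{m_0}$ belonging to the piece has negative index. A fixed point of a power of $f$ has negative index only if it has $p\ge2$ prongs, all fixed, and then its index is $1-p$. Call such points in these classes \emph{saddles}; they may be punctures. Distinct pieces give distinct fixed point classes of a common power, and hence distinct saddles. Therefore
\begin{equation}\label{index}
\sum_{\text{saddles}}(p-1)\ge2g-2.
\end{equation}

The stable and unstable prongs divide a neighborhood of a saddle into $2p$ quadrants. Each orbit of saddles gives an even number of orbits of quadrants. If there are at least four orbits of quadrants, select four and put $\nu=2$. Otherwise select both and put $\nu=1$.

A lifted quadrant determines an open arc $I\subset\partial\HH$, bounded by the endpoints of its two prongs. Its stabilizer is generated by an element $\eta$ with $\tau(\eta)=\ell=mh$, where $m\mid m_0$. This element fixes the endpoints of all prongs at the lifted saddle, of which there are at least four, and it fixes no point of $I$. An element commuting with $\eta$ fixes the saddle and permutes its quadrants. The $\Gamma$-orbit of $I$ consists of $m$ orbits of $\Pi$, and we choose one arc from each.

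\subsection{Sites}

Normalize so that $I=(0,\infty)$ and $\eta$ fixes $-1$, and write $\eta^j(1)=e^{x_j}$. Put $N=\lceil1/\ell\rceil$. The map $\eta^N$ has bounded dilatation and fixes $0$, $-1$ and $\infty$, so $x_N=O(1)$.

The conformal capacity between the boundary arcs $[e^{x},e^{x'}]$ and $[-\infty,0]$ is $|x-x'|/\pi+O(1)$. Applying $\eta^{iN}$ therefore gives
\[
|x_{(i+1)N}-x_{iN}|=O(e^{2|i|})\qquad\text{for } |i|\le\tfrac12\log(1/\ell)+1.
\]
Call $(I,j)$ a \emph{site} if $|j|\le\log(1/\ell)/2\ell$. Summing the last estimate shows that $|x_{j+1}-x_j|\le\epsilon$ for all but $O(1/\epsilon\ell)$ of these $j$. So each selected orbit of quadrants has sites of mass at least $L-O(1)$, and those with $|x_{j+1}-x_j|>\epsilon$ have mass $o(B)$.

We prove the following statements for an arbitrary sequence of sites with $|x_{j+1}-x_j|\to0$, so they hold uniformly. Use a coordinate $w$ on the upper half-plane in which $e^{x_j}$ is $0$, $e^{x_{j+1}}$ is $\pm1$, and one end of $I$ is $\infty$. Then $I$ exhausts $\mathbb R$. Also $\eta\to w\pm1$, since a multiplier not tending to $1$ would give $\eta$ a fixed point in $I$. Fix $H_0$ so that $\eta$ is $\epsilon_0/2$-thin at bounded points with $\im w\ge H_0$.

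\begin{lem}\label{high}
If $\theta\in\Gamma$ converges to a translation and $\tau(\theta)\to0$, then $\theta\in\langle\eta\rangle$. Bounded subsets of $\{\im w\ge H_0\}$ embed in $Y$. If these regions for two sites overlap in $Y$, the sites have the same arc $I$, and their indices differ by a bounded amount.
\end{lem}

\begin{proof}
Both $\theta$ and $\eta$ are thin at a high point, so they commute. As $\theta I$ meets $I$, the element $\theta$ preserves $I$, and so is a power of $\eta$.

If $\delta\in\Pi$ identifies two points of the region, then $\delta\eta\delta^{-1}$ commutes with $\eta$, and hence so does $\delta$. So $\delta$ converges to a translation, and $\delta=1$.

In the last statement, lift so that the regions overlap. The two elements then commute and converge to parabolics with the same fixed point. Both arcs exhaust $\mathbb R$, so they coincide.
\end{proof}

Let $\pi\colon\HH\to\D$ be the covering of the complement of the lifted punctures. View $\D$ as a round disk centered at $\pi(2iH_0)$, scaled so that $|\pi'(2iH_0)|=1$. If its radius is less than $1/\epsilon$, then a small ball about $2iH_0$ covers area at least a constant times $\epsilon^2$ in $X$. By Lemma \ref{high} these balls have bounded overlap. So such sites have mass $O(gh/\epsilon^2)=o(B)$.

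For the other sites, $\D$ converges to $\C$. By Koebe's theorem, $\pi$ converges on $\{\im w>H_0\}$ to a univalent function that conjugates a translation to an affine map. Such a function is linear up to a bounded term. We thus obtain a coordinate $u$ on $\D$, the \emph{picture} of the site, with the following properties.
\begin{itemize}
\item $\bar\eta$ converges to $u\mapsto u+1$.
\item The image of the high region contains an upper or a lower half-plane in the limit. We call this the \emph{side} of the site.
\item The lifted punctures converge to a closed set $E=E+1$ that misses this half-plane. By the Schwarz lemma, $E$ is not empty.
\end{itemize}

Divide the sites of each arc into \emph{windows} of $\lceil\ell^{-1/2}\rceil$ consecutive indices. Discard a window if all of its sites were excluded above. From every other window discard the last $\lceil\ell^{-1/4}\rceil$ sites, which have total mass $o(1)$ relative to the count $L-O(1)$. Within a window the powers of $\eta$ have dilatation $1+o(1)$, so every remaining site has a picture. Their total mass is at least $2\nu L-o(B)$.

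To the first site $(I,j)$ of a window assign the lifted puncture $z$ nearest to its center. To $(I,j+k)$ assign $\bar\eta^kz$. Every assigned puncture is then a bounded point in the picture of its site.

\begin{lem}\label{neighbor}
Bounded subsets of a picture embed in $X$. Suppose that some point of $\D$ is bounded in the pictures of two lifted sites. Then $\bar\eta=\bar\eta'$, so the pictures have the same scale. Either the sites have opposite sides, or they belong to one window and their indices differ by a bounded amount.
\end{lem}

\begin{proof}
Suppose that $\theta\in G$ moves a bounded point by a bounded amount, and that $\tau(\theta)\to0$. Near that point $\theta$ is close to a similarity. Neither $\theta$ nor its inverse maps a disk properly into itself, because flat area is preserved. So $\theta$ converges to an isometry that preserves $E$, which must be a horizontal translation or a half-turn. In the first case $\theta$ lifts to an element of $\Gamma$ that converges to a translation, and Lemma \ref{high} gives $\theta\in\langle\bar\eta\rangle$. In both cases $\theta^2\in\langle\bar\eta\rangle$. Applied to deck transformations, this proves the first statement.

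We may assume that the unit of the second picture is at most comparable to that of the first. Taking $\theta=\bar\eta'$ gives $\bar\eta'^2=\bar\eta^k$ with $k\ge1$ bounded, so the units are comparable. Then each of $\bar\eta$ and $\bar\eta'$ is a positive power of the other, and they are equal. If the sides agree, apply the last part of Lemma \ref{high}, and recall that the gaps between windows tend to infinity.
\end{proof}

\begin{lem}\label{opposite}
If $\nu=1$ and opposite sides occur in Lemma \ref{neighbor}, then $f$ has cable type.
\end{lem}

\begin{proof}
Since $\nu=1$, there is one orbit of saddles, and it has $m/p$ points. So there is one orbit of pieces, and \eqref{index} gives $2g-2<m\le m_0$. Thus $-1<\chi(\mathcal O)<0$.

Join the two half-planes by a vertical segment $\beta$ that avoids the punctures. Then $\beta$, $\bar\eta\beta$ and two arcs in the half-planes bound a disk that contains at least one puncture. Lift $\beta$ to $\HH$, and take the lifts of the two sites at its ends. The boundary of the disk represents $\eta^{-1}\eta'$.

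There is one orbit of saddles, so $\eta'=\delta\eta\delta^{-1}$ for some $\delta\in\Gamma$. Hence the commuting pair $\bar\eta,\bar\delta$ defines a map of a torus into $\bar M$ whose intersection number with $K$ is nonzero.

A power of $\bar\eta$ is the regular fiber of the Seifert piece over $\mathcal O$. So this torus is homotopic to a vertical torus in that piece. Over a sphere or a disk, vertical tori are null-homologous. Since $\chi(\mathcal O)>-1$, it follows that $\mathcal O$ is an annulus or a torus with exactly one cone point. A torus with one cone point has no abelian cover that is a surface. So $\mathcal O$ is an annulus, and a boundary torus has nonzero intersection number with $K$. This torus is nonseparating, so the two boundary tori are glued to each other.
\end{proof}

\subsection{Counting}

By Lemmas \ref{neighbor} and \ref{opposite}, each puncture is assigned to at most $\nu$ sites. Call it \emph{full} if it is assigned to exactly $\nu$. The sites have mass at least $2\nu L-o(B)$, and $nh\le2L+O(1)$. So the punctures that are not full have mass $o(B)$.

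Let $z$ be full but not $R$-plain, and look at the picture of one of its sites. Within distance $R$ of $z$ there is a puncture $z'$ that is not $\bar\eta^kz$ for any $|k|\le R+1$. If $z'$ were full, it would have a site with the same side as the site of $z$. For $\nu=1$ this follows from Lemma \ref{opposite}, and for $\nu=2$ it holds because the two sites of $z'$ have opposite sides. Lemma \ref{neighbor} would then put $z'$ in the row of $z$. So $z'$ is not full.

By the same lemma, each $z'$ arises from boundedly many $z$. Hence $B=o(B)$, which is the desired contradiction. \qed

\section{Proof of Theorem \ref{cable}}

\subsection{Straight maps}

Fix integers $d\ge1$, $q\ge2$, $\kappa\ge1$ and $r$, with $r$ and $r+\kappa$ prime to $q$, and put $m=dq$. Let $p$ be the order of $r^{-1}-(r+\kappa)^{-1}$ in $\Z/q$, and assume $p\ge2$. Let $n\ge10m$ be prime to $d$.

Give $H_1(T)$ a basis $s,\phi$. The slopes
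\[
F_1=q\phi-rs,\qquad F_2=q\phi-(r+\kappa)s
\]
meet $\kappa q$ times. The homomorphism $s\mapsto0$, $\phi\mapsto d$ defines a $\Z$-cover $\tilde T$ that consists of $d$ cylinders. Its punctures are $z_j$ for $j\in\Z$, and the deck group shifts the index. Let $a_j$ and $b_j$ be the straight arcs from $z_j$ to $z_{j+m}$ of slopes $F_1$ and $F_2$. Each family forms $m$ lines, separated by $m$ strips.

Keep the part of $\tilde T$ between the indices $0$ and $3m$. Extend it backward by thin ribbons about the $a$-lines, and forward by thin ribbons about the $b$-lines. Join the ribbons by identifying $b_{j+n}$ with $a_j$.

With its $n$ punctures filled, this is a connected surface of Euler characteristic $-m$. Passing to an adjacent $a$-line changes the index by $dr^{-1}$ modulo $m$, and passing to an adjacent $b$-line changes it by $d(r+\kappa)^{-1}$. So there are $m/p$ boundary circles. Capping them with disks gives $S_{g,n}$, where
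\begin{equation}\label{genus}
2g-2=m-m/p.
\end{equation}
The shift of indices defines a mapping class, which we call \emph{straight}. Its mapping torus is obtained from $T\times[0,1]$ by gluing the pair of pants $T\setminus F_2$ in the top to $T\setminus F_1$ in the bottom, and filling in a solid torus. The curves $F_i$ wind $p$ times around this solid torus.

The arc $b_0$ crosses $\kappa q-1$ of the $a$-arcs. Let $\mathcal J$ be the list of their indices. They are the numbers $m(x-y)$ for the lattice points $xF_2-yF_1$ with $0<x,y<1$. So $|j|<m$ on $\mathcal J$, and $\mathcal J=-\mathcal J$.

\begin{prop}\label{formula}
A straight map is pseudo-Anosov, and its entropy is the positive root of
\begin{equation}\label{entropy}
2\sinh\tfrac{mh}2\,\sinh\big((n+\tfrac m2)h\big)=\cosh(mh)+\sum_{j\in\mathcal J}\cosh(jh).
\end{equation}
The ratio of the left side to the right side is increasing in $h$ and in $n$. The volume of the mapping torus is at most $V_8$ times the Farey distance from $F_1$ to $F_2$.
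\end{prop}

\begin{proof}
The logarithmic derivative in $h$ is greater than $m$ on the left and less than $m$ on the right. This gives the monotonicity and a unique root $h$. Put $\xi=e^{-mh}$ and $\omega=e^{-nh}$.

We construct an invariant lamination, in the spirit of the affine laminations of \cite{ho}. Draw $\tilde T$ so that $F_2$ points to the left of $F_1$. For each $j$ take a band, of width $e^{-jh}$, of \emph{hairpins}. These are leaves that come from $-\infty$ along the $a$-line through $z_j$, turn around $z_j$, and go back. The inner fraction $\omega$ of the band passes the earlier punctures with both branches on the left. The rest passes them with one branch on each side. Bands with later tips lie outside. This is a measured lamination $\mathcal L$, and the deck group scales it.

In a ribbon, such a lamination is determined by two numbers. One is its intersection number with an arc. The other is the weight that crosses two consecutive arcs by turning around their common puncture on the right. For the $a$-lines, $i(\mathcal L,a_0)=1+\omega\xi$, and the turning weight at $z_0$ is $\omega$. For the $b$-lines the turning weight at $z_0$ is $1$, and
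\[
i(\mathcal L,b_0)=\Big(1+\frac{(1+\omega)\xi}{1-\xi}\Big)+\Big(\xi+\frac{(1-\omega)\xi^2}{1-\xi}\Big)+\sum_{j\in\mathcal J}\frac{2\xi\,e^{-jh}}{1-\xi}.
\]
The three terms count the leaves met on leaving $z_0$, on arriving at $z_m$, and on crossing the arcs $a_j$.

Under the identification of $b_n$ with $a_0$, both turning weights equal $\omega$. The remaining condition $\omega\,i(\mathcal L,b_0)=i(\mathcal L,a_0)$ simplifies to
\[
(1-\xi)(1-\xi\omega^2)=\omega\Big(1+\xi^2+2\xi\sum_{j\in\mathcal J}e^{-jh}\Big),
\]
which is \eqref{entropy}. So $\mathcal L$ matches across the ribbons.

In a capping disk, join the two ribbon sides that flank a $b$-strip by the leaves that cross this strip in $\tilde T$. Beyond the index $n$ these leaves run parallel to the ribbons, and they are the branches of hairpins that enter the disk through the ends of the $a$-strips. The weights agree by the matching just verified, and an ideal $p$-gon is left in the middle. The result does not depend on where $\tilde T$ was cut. It is therefore a measured lamination on $S_{g,n}$ that the map scales by $e^{\pm h}$.

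It remains to exclude an essential torus in the mapping torus. Cutting along $T$ leaves the product of a pair of pants with an interval, attached to a solid torus along two annuli of multiplicity $p\ge2$. This piece is atoroidal. The nonperipheral boundary curves of its essential annuli have slope $F_1$ on one copy of $T$ and slope $F_2$ on the other. Since $F_1\ne F_2$, such annuli cannot close up to a torus.

Finally, drill out the core of the solid torus, and the curves of a Farey geodesic from $F_1$ to $F_2$ in successive levels of $T\times[0,1]$. What remains is a cycle of the blocks of Proposition \ref{agol}, and the volume bound follows.
\end{proof}

Every divisor $d'$ of $g-1$ that is prime to $n$ gives a straight map on $S_{g,n}$ when $n\ge30g$. Take $\kappa=r=1$ and $p=q=1+2(g-1)/d'$. If $h=l_{g,n}$, the left side of \eqref{entropy} for this map is at most the right side. When $gh\to0$ and $nh\to\infty$, this says that
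\begin{equation}\label{model}
d'h\,e^{nh}\le2+o(1).
\end{equation}

\subsection{The reducing cylinder}

Let $f$ be a sequence as in Theorem \ref{cable}. Let $d$ be the number of reducing curves, and let $m=dq$ be the period of $\bar f$ on their complement. The quotient annulus has a cone point of some order $p\ge2$, and \eqref{genus} holds. Put $\ell=mh$. Then $\log(1/\ell)=L+O(1)$.

The holonomy about either boundary of the annulus generates the subgroup of index $d$ in $\Z/m$. These two loops generate the orbifold group. So there are $d$ pieces, each with two boundary curves, arranged in a cycle, and hence $d\mid g-1$. The map $\bar f$ rotates this cycle by a unit $j$ modulo $d$. If $k\ge1$ is the absolute value of the intersection number of $K$ with the reducing torus, then
\begin{equation}\label{cong}
k\equiv\pm jn\pmod d.
\end{equation}

Identify $\D$ with a strip $\{0<\im w<H\}$ so that a reducing curve acts by $s(w)=w+1$. Let $\phi$ be a lift of $f^d$ that commutes with $s$, and put $A=\langle s,\phi\rangle$. There are integers $r$ and $\kappa$ such that $F_1=\phi^qs^{-r}$ fixes a point of the lower boundary, and $F_2=\phi^qs^{-r-\kappa}$ fixes a point of the upper boundary. Both $r$ and $r+\kappa$ are prime to $q$. We have $\kappa\ne0$ because the curve is a canonical reducing curve. After reversing orientations, we may assume that $\kappa\ge1$ and that $K$ crosses upward. The two boundary holonomies are $r^{-1}$ and $(r+\kappa)^{-1}$ modulo $q$, so $p$ is the order of their difference.

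Write $\delta_\Phi(w)=\Phi(w)-w$. For $\Phi\in A$ with $|\tau(\Phi)|\le\ell$,
\begin{equation}\label{zyg}
|\delta_\Phi(w)-\delta_\Phi(w')|\le CL\ell\rho\qquad\text{if }|w-w'|\le\rho\text{ and }\rho\ge\ell^3.
\end{equation}
Indeed, extend $\Phi$ to $\C$ by reflection, and embed it in a holomorphic motion that commutes with $s$. By the Schwarz lemma, $w-w'$ and $\Phi w-\Phi w'$ are within distance $2\ell$ in $\C\setminus\Z$. The hyperbolic density there is at least a constant times $1/(t\log(2+1/t))$ at distance $t$ from $\Z$. This proves \eqref{zyg}. Applying it to $F_1$ on the two boundaries gives $H+1\ge1/(CL\ell)$.

Put $\bar q=\min(q,\ell^{-3})$. Let $y(w)$ be the distance from $w$ to the nearer boundary, and let $F$ be the corresponding $F_i$. The $A$-orbit of a fixed point $x$ of $F$ on that boundary has $q$ points in each period, and $F$ fixes them all. Elements with $|\tau|\le\ell$ permute the gaps between these points transitively. By \eqref{zyg}, every gap is at most $2/\bar q$, and at least $1/2q$ if $q=\bar q$. Consequently
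\begin{equation}\label{disp}
|\delta_F(w)|\le CL\ell(y+1/\bar q).
\end{equation}

Let $w$ and $w'$ have the same height, and let $x$ be the orbit point nearest to $w$. Choose $\Phi$ with $|\tau(\Phi)|\le\ell$ so that $\Phi x-x$ is within $2/\bar q$ of $w'-w$. By \eqref{zyg}, $|\Phi w-w'|\le C(1/\bar q+L\ell y)$. Since $\Phi$ commutes with $F$,
\[
\delta_F(\Phi w)-\delta_F(w)=\delta_\Phi(Fw)-\delta_\Phi(w).
\]
Two more applications of \eqref{zyg} give
\begin{equation}\label{osc}
|\delta_F(w)-\delta_F(w')|\le CL^2\ell\,(1/\bar q+\ell y).
\end{equation}

Put $c=1/100$ and $y_0=\ell^{-c}/\bar q$. Call the image of $\{y\ge y_0\}$ in $X$ a \emph{zone}. At its points, $A$ is generated by two $o(1)$-thin elements, namely $F$ and an element that shifts the orbit of $x$ by one gap. If two such regions in $\D$ met, Lemma \ref{marg} would show that their reducing curves have the same axis. So the $d$ zones are disjoint embedded annuli.

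Let $\Delta(w)=\im\phi^q(w)-\im w$. The map $\phi^q$ changes the modulus of a horizontal annulus by a factor of at most $e^{2\ell}$. Together with \eqref{osc}, this gives
\begin{equation}\label{speed}
|\Delta|\le(2+o(1))\ell y\qquad\text{for }y\ge y_0.
\end{equation}

\begin{lem}\label{once}
We have $k=1$, $\bar q=q$ and $nh\le L+\log q+O(1)$.
\end{lem}

\begin{proof}
The $f^d$-orbits of the punctures cross the middle circle of a zone $k$ times, counted with sign. Each step changes the height by $o(y)$, so they make at least $k$ complete upward passages through the zone. By \eqref{speed}, one passage takes at least $(1-o(1))\log(H/y_0)/\ell$ steps of $\phi^q$. Each of these steps accounts for $q$ punctures in each of $d$ zones. Hence
\begin{equation}\label{flux}
nh\ge k(1-o(1))\log(H/y_0)\ge k(1-o(1))\big((1-c)L+\log\bar q\big).
\end{equation}
In particular $nh\to\infty$ and $n/g\to\infty$. By \eqref{budget}, we have $k\le2$ and $q=\bar q\le\ell^{-1.1}$.

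Suppose that $k=2$. Then $\log q\le(c+o(1))L$. By \eqref{cong}, the odd part $d'$ of $d$ is prime to $n$. Moreover, $4\mid d$ only if $n\equiv2$ and $g\equiv1\pmod4$. Since $a(g,n)$ is bounded, so is $d/d'$. Now \eqref{model} gives $nh\le L+\log q+O(1)$, which contradicts \eqref{flux}.

So $k=1$. Then $d$ is prime to $n$ by \eqref{cong}, and \eqref{model} with $d'=d$ gives the last claim.
\end{proof}

Thus the lower bound \eqref{flux} accounts for all the punctures except for a mass of $(c+o(1))L$. Put $y_1=\ell^{-10c}/q$.

\begin{lem}\label{mono}
We have $\Delta\ge\ell^{1+9c}y$ on $\{y\ge y_1/2\}$. The punctures in this region form a single passage.
\end{lem}

\begin{proof}
Suppose that the inequality fails at distance $y$ from the boundary. Apply the modulus estimate to the annulus between $y$ and $y'\in[y/2,y]$, and use \eqref{osc}. At distance $y'$ this gives
\[
\Delta\le(2+o(1))\ell(y-y')+C\ell^{1+9c}y.
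\]
Crossing the band $[y/2,y]$ then takes mass at least $(\tfrac92c-o(1))L$, whereas \eqref{flux} counted only $O(1)$ for this band. That exceeds the available mass. So the inequality holds, and every orbit that meets the region passes through it. A second passage would add mass at least $(1-10c-o(1))L$.
\end{proof}

\begin{lem}\label{straight}
Let $P_0\subset P$ be the $f$-orbit that contains this passage, and let $n_0=|P_0|$. On $\Sigma\setminus P_0$, the map $f$ is isotopic to the straight map with data $(d,q,r,\kappa,n_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{mono}, $\phi^q$ moves every horizontal circle of the region strictly upward. So the $A$-orbits in the region form a torus, which has one puncture. This identifies the $d$ regions, equivariantly for $f$, with a long part of $\tilde T$. Let $z_0$ and $z_J$ be the points of the passage with $y\approx2y_1$ at the bottom and at the top. The count in \eqref{flux} gives $(n_0-J)h\le(10c+o(1))L$. Define arcs $a_j=f^j(a_0)$ and $b_j=f^j(b_0)$ for all $j$. We claim that $b_{j+n_0}=a_j$.

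First consider the punctures near $z=z_0$ or $z=z_J$. Let $v=\delta_F(z)$. By \eqref{disp} and Lemma \ref{mono}, we have $|v|\le\ell^{1-11c}/q$ and $\im v\ge\ell^{1-c}/q$. Write a nearby puncture as $F^j\Phi(z)$ with $0\le\tau(\Phi)<\ell$. If $|j|>\ell^{-1/2}$, its height differs from that of $z$ by much more than $|v|$. If $|j|\le\ell^{-1/2}$ and $\Phi\ne1$, it is at distance at least $1/3q$ from $z$, by the gap estimate and \eqref{zyg}. So near $z$ the punctures form an isolated and nearly straight row, and the segments of this row are the arcs of slope $F$.

Put $N=\lfloor\ell^{-1/2}\rfloor$. Take the $N$ curves that surround the arcs $b_{J+2im}$ for $0\le i<N$. They are the cores of disjoint annuli of definite modulus, so their union has extremal length $O(N)$. Its image under $f^{n_0-J}$ has extremal length $O(N\ell^{-21c})=o(N^2)$.

The punctures enclosed by the image curves lie in a disk about $z_0$ of radius $\rho=O(N\ell^{1-11c}/q)=o(1/q)$. Every representative of each of these curves meets this disk. If none of the curves could be homotoped into the concentric disk of radius $2\rho$, the Euclidean metric on that disk would show that the extremal length is at least a constant times $N^2$. So some arc $b_{j+n_0}$ lies in the larger disk, where it joins $z_j$ to $F_1z_j$.

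By Lemma \ref{mono}, the $A$-translates of this arc that can meet it have $\tau=o(1)$. They are other $b$-arcs with nearby indices. These are disjoint from it, as one sees by translating them back into the zones. So the arc projects to a simple arc of slope $F_1$ in $T$. Such an arc is unique up to isotopy, and the claim follows.

Since $J>0.8n_0$, any two of the arcs used to construct the straight map can be translated into the zones together, where they are disjoint. So the surface built from $\tilde T$ and its ribbons embeds in $\Sigma$, and $f$ acts on its arcs by the shift. By \eqref{genus}, its complement has Euler characteristic $m/p$, which is the number of boundary circles. The complement therefore consists of disks.
\end{proof}

\subsection{The optimal straight map}

Forgetting punctures does not increase entropy, so $h$ is at least the entropy of the straight map in Lemma \ref{straight}. Thus at $h$ the left side of \eqref{entropy}, with $n_0$ in place of $n$, is at least the right side. This gives
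\[
dh\,e^{n_0h}\ge2\kappa-o(1).
\]
Comparison with \eqref{model} shows that $\kappa=1$. Then $p=q$, and $q=1+2(g-1)/d$ is odd.

When $\kappa=1$, the elements of $\mathcal J$ represent the $q-1$ nonzero multiples of $d$ modulo $m$, once each. So $\sum_{j\in\mathcal J}\cosh(jh)$ is smallest exactly when $|j|<m/2$ for all $j\in\mathcal J$. This happens for $r=1$, where the lattice points are $(x,y)\equiv(i/q,2i/q)$ modulo $1$.

The straight map with data $(d,q,1,1,n)$ is defined on $S_{g,n}$, and $f$ is a minimizer. By the monotonicity in Proposition \ref{formula}, we must have $n_0=n$ and $|j|<m/2$ on $\mathcal J$. In particular $f$ itself is straight, and the open triangle $\{0<y<x-\tfrac12,\ x<1\}$ contains no lattice point $xF_2-yF_1$.

A planar convex body with no interior lattice point has lattice width at most $3$ \cite{hurkens}. So there is a primitive integral functional on $H_1(T)$ whose values on $F_1$ and $F_2$ are at most $6$ in absolute value. Its kernel is a slope that meets each $F_i$ at most six times. Hence $F_1$ and $F_2$ have Farey distance at most $12$, and Proposition \ref{formula} gives $\vol(M_f)\le12V_8$. \qed

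\end{document}
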